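\documentclass[12pt]{iopart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\ham}{{\cal H}}
\newcommand{\hh}{\hat{\cal H}}
\newcommand{\csm}{\mathscr{M}}
\newcommand{\ep}{\lambda}
\newcommand{\p}{\varphi}
\newcommand{\rms}{\mathrm{s}}
\newcommand{\proj}{\mathsf{P}}
\newcommand{\bal}{\mathscr{B}}
\newcommand{\uni}{\mathscr{U}}
\newcommand{\qp}{\mathscr{Q}}

\begin{document}

\title[Unitary quantum gravitational corrections to all orders]
{Unitary quantum gravitational corrections to all orders from the Wheeler-DeWitt equation for scalar-tensor theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the semiclassical expansion of the Wheeler-DeWitt equation for a general scalar-tensor theory to all orders in the inverse Planck mass, without discarding tangential or backreaction terms. If the quantum constraints are free of anomalies, the complete set of Hamiltonian and momentum constraints is equivalent, on a regular WKB branch, to a many-fingered Schr\"odinger equation. At every order its Hamiltonians are Hermitian, mutually integrable and local in time, and the conserved norm equals a closed Faddeev-Popov expression in the original wave function. We prove this for any finite number of variables and constraints. For the field theory it holds at the formal level of the Wheeler-DeWitt equation itself. For a class of anisotropic cosmologies, which includes Higgs inflation, we also prove that the expansion approximates exact solutions, with an explicit error bound at each order.
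\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}
A quantum theory of gravity has to contain quantum field theory on a classical spacetime as a limit, and it should say how this limit is corrected. Since the corrections carry inverse powers of the Planck mass $M_{\mathrm P}$, the early universe is the most promising place to look for them \cite{KieferBook,BKK}. Many successful models of that epoch are scalar-tensor theories, a prominent example being Higgs inflation \cite{BS}.

In the canonical approach, physical states are annihilated by the momentum constraints and by the Hamiltonian constraints. The latter condition is the Wheeler-DeWitt equation \cite{DeWitt}. An expansion of Born-Oppenheimer type, in a parameter $\ep$ which counts powers of $M_{\mathrm P}^2$, yields first a classical spacetime, then a Schr\"odinger equation for matter \cite{LR,Banks}, and then quantum gravitational corrections \cite{KS}. Steinwachs and van der Wild carried out this expansion for a general scalar-tensor theory \cite{SW1} and later applied it to inflation \cite{SW2}. With coincident delta functions regularized to zero, their main result is
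\begin{equation}
\rmi\frac{\delta\psi}{\delta\tau}=\hh_{\rms}\psi-\frac{1}{4\ep}\left[\frac{\hh_{\rms}^2}{P_\gamma}+\rmi\frac{\delta}{\delta\tau}\left(\frac{\hh_{\rms}}{P_\gamma}\right)\right]\psi\,,\label{SW}
\end{equation}
where $\hh_\rms$ is the scalar Hamiltonian density and $P_\gamma$ the gravitational potential. This equation stops at the first correction and omits the derivatives tangential to the WKB wave fronts. It is singular where $P_\gamma=0$, and its last term is not Hermitian. Moreover, \eref{SW} stands for one equation at each point of space, and the compatibility of these equations is left open. Compatibility is a delicate matter already at the leading order \cite{GK}.

Some of these points have been treated separately. Barvinsky and Kiefer included all constraints and the tangential terms at order $\ep^{-1}$, in terms of Green's functions which are nonlocal in time \cite{BK}. Kiefer and Wichmann extended the longitudinal terms to arbitrary order \cite{KW}. They restore conservation of the norm by a state dependent redefinition, as in \cite{BFV}; see also the discussion in \cite{DMMN}. A linear solution of the unitarity problem, based on the choice of inner product, was developed by Chataignier and Kr\"amer \cite{Ch19,CK}, who also proposed to determine the measure order by order. The result closest to ours is that of Chataignier \cite{Ch22}. For minisuperspace models with a single constraint and a non-vanishing potential, he derived a Hermitian Hamiltonian through order $\ep^{-1}$, including the tangential terms, and identified the measure as a Faddeev-Popov determinant. For many constraints, the conserved inner product and the reduction to physical variables were established at one loop in \cite{BKr,BarvRep}. Formal BRST expressions for the inner product are given in \cite{BM,Barv13}, and related constructions in \cite{Witten,HM}.

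In this article we show that the complete system of constraints reduces, to all orders in $\ep^{-1}$, to a linear Schr\"odinger system with Hermitian and mutually integrable Hamiltonians. No term is neglected and $P_\gamma$ may vanish. The Hamiltonians and the map to the original wave function follow from an algebraic recursion and are local in time. Locality is essential here, since any invertible linear evolution conserves the history dependent norm obtained by evolving back to the initial time. For homogeneous models we also bound the difference between the truncated expansion and an exact solution. Such bounds are known in molecular physics \cite{HJ}, and WKB errors have been estimated for cosmological models which reduce to an ordinary differential equation \cite{Coutant}. To our knowledge, neither the reduction to all orders nor the bound has been obtained before.

The method combines two established ideas. One is the removal of unwanted terms by successive unitary transformations \cite{FW}. The other is the abelianization of constraints by BRST methods \cite{BF,HT}, which has a classical perturbative counterpart \cite{DT}. In contrast to the general abelianization theorem, we do not turn the constraints into pure momenta, as this would require solving the matter dynamics.

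The article is organized as follows. In \Sref{Sec:Classical}, we collect the classical constraints. In \Sref{Sec:Quantum}, we quantize them and state our consistency assumption. In \Sref{Sec:Expansion}, we perform the expansion to all orders, identify the inner product and evaluate the first correction. In \Sref{Sec:Accuracy}, we derive the error bound and discuss Higgs inflation. We conclude in \Sref{Sec:Conclusions}. The algebraic identity behind the recursion is proved in \ref{App:Homotopy}, the explicit corrections are calculated in \ref{App:Corrections}, and the analytic estimates are given in \ref{App:Estimates}.

\section{Scalar-tensor theory and its constraints}\label{Sec:Classical}
We consider the Lorentzian action in $d+1$ dimensions
\begin{equation}
S[g,\p]=\int\rmd^{d+1}x\,\sqrt{-g}\left[U(\p)R-\frac12G(\p)(\nabla\p)^2-V(\p)\right],\label{action}
\end{equation}
and assume that $U$ and
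\begin{equation}
s:=\frac{U}{GU+\frac{2d}{d-1}U_1^2}\,,\qquad U_1:=\frac{\rmd U}{\rmd\p}\,,
\end{equation}
are positive. Let $\gamma_{ab}$ be the spatial metric and $\nabla_a$ its covariant derivative. The constraints in the Jordan frame (JF) are \cite{SW1}
\begin{eqnarray}
\fl\ham_\perp=\frac{G_{abcd}\,p^{ab}p^{cd}}{U\sqrt\gamma}+P_\gamma+\ham_\rms\,,\qquad
\ham_a=-2\gamma_{ab}\nabla_cp^{bc}+p_\p\nabla_a\p\,,\\
\fl\ham_\rms=\frac{s}{2\sqrt\gamma}\left(p_\p-\frac{2}{d-1}\frac{U_1}{U}\gamma_{ab}p^{ab}\right)^2+\sqrt\gamma\left(\frac{\nabla_a\p\nabla^a\p}{2s}+V\right),\label{Hs}
\end{eqnarray}
with $G_{abcd}=\gamma_{a(c}\gamma_{d)b}-\gamma_{ab}\gamma_{cd}/(d-1)$. With $U_0=M_{\mathrm P}^2/2$ and $F:=(U/U_0)^{1/(d-1)}$, the lapse, metric, scalar field and potential of the Einstein frame (EF) are
\begin{equation}
\fl\tilde N=FN\,,\qquad\tilde\gamma_{ab}=F^2\gamma_{ab}\,,\qquad\frac{\rmd\tilde\p}{\rmd\p}=\left(\frac{Us}{U_0}\right)^{-1/2},\qquad\tilde V=F^{-d-1}V\,.\label{EF}
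\end{equation}
In these variables $P_\gamma=-FU_0\sqrt{\tilde\gamma}\,{}^{(d)}\!\tilde R$, the momentum constraint keeps its form, and $\ham_\perp=F\tilde\ham_\perp$ with
\begin{eqnarray}
\tilde\ham_\perp=\frac{\tilde G_{abcd}\,\tilde p^{ab}\tilde p^{cd}}{U_0\sqrt{\tilde\gamma}}-U_0\sqrt{\tilde\gamma}\,{}^{(d)}\!\tilde R+\tilde\ham_\rms\,,\label{HEF}\\
\tilde\ham_\rms=\frac{\ham_\rms}{F}=\frac{p_{\tilde\p}^2}{2\sqrt{\tilde\gamma}}+\sqrt{\tilde\gamma}\left(\frac12\tilde\gamma^{ab}\partial_a\tilde\p\,\partial_b\tilde\p+\tilde V\right).\label{HsEF}
\end{eqnarray}
The structure functions of the EF constraint algebra depend on $\tilde\gamma_{ab}$ only.

\section{Quantum theory and BRST operator}\label{Sec:Quantum}

\subsection{Weighting of the constraints}
Following \cite{SW1}, we treat $\tilde\gamma_{ab}$ as the heavy variables $Q^A$ and $\tilde\p$ as the light variables $q$, and replace $U_0$ by $\ep U_0$ in \eref{HEF}. We also allow a constant $\tilde V_0$ to be assigned to the heavy sector, $\tilde V\to\ep\tilde V_0+(\tilde V-\tilde V_0)$, so that the background can inflate. The weighting of \cite{SW1} corresponds to $\tilde V_0=0$.

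We label all EF constraints by one index $\mu=1,\ldots,m$. Wave functions are taken to be densities of weight $1/2$, so that $p_A=-\rmi\partial_A$ is Hermitian in any coordinates. Throughout, Hermitian means formally self-adjoint. The quantum constraints $\hh_\mu\Psi=0$ are then defined by operators of the form
\begin{eqnarray}
\hh_\mu=\frac1\ep K_\mu+\frac12\{L_\mu^A,p_A\}+\ep W_\mu+\hh^{\rms}_\mu+\frac\rmi2C^\nu_{\mu\nu}\,,\label{constraints}\\
K_\mu=\frac12p_A\csm_\mu^{AB}p_B+w_\mu\,,
\end{eqnarray}
where braces denote the anticommutator. The coefficients $\csm_\mu^{AB}=\csm_\mu^{BA}$, $L_\mu^A$, $W_\mu$, $w_\mu$ and the structure functions $C^\rho_{\mu\nu}=-C^\rho_{\nu\mu}$ are smooth real functions of $Q$. The $\hh_\mu^\rms$ are Hermitian differential operators in $q$ with coefficients smooth in $(Q,q)$. None of these objects depends on $\ep$. The $L_\mu^A$ generate the spatial diffeomorphisms, and $w_\mu$ accommodates different orderings, such as the Laplace-Beltrami one. The trace term in \eref{constraints} is that of \cite{BKr,Barv93,BK}.

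Only the form \eref{constraints} is used below. Other divisions into heavy and light variables which lead to this form are therefore covered as well.

\subsection{Consistency of the constraints}\label{Sec:Consistency}
We introduce anticommuting variables $\theta^\mu$ and the derivatives $\pi_\mu=\partial/\partial\theta^\mu$, with ghost numbers $+1$ and $-1$. Functions of $(Q,q,\theta)$ are paired by
\begin{equation}
\langle\Phi,\Xi\rangle:=\int\rmd Q\,\rmd q\,\left[\Phi^*\,\Xi\right]_{\mathrm{top}}.\label{pairing}
\end{equation}
The star conjugates coefficients and reverses the order of the $\theta^\mu$, and $[\ldots]_{\mathrm{top}}$ is the coefficient of $\theta^1\cdots\theta^m$. Both $\theta^\mu$ and $\pi_\mu$ are Hermitian for this pairing. The BRST operator \cite{HT,Barv13} is
\begin{equation}
\Omega:=\theta^\mu\hh_\mu-\frac\rmi2C^\rho_{\mu\nu}\theta^\mu\theta^\nu\pi_\rho\,.\label{Omega}
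\end{equation}
Taking the adjoint changes the first term by $-\rmi C^\nu_{\mu\nu}\theta^\mu$ and the second by $+\rmi C^\nu_{\mu\nu}\theta^\mu$. Hence $\Omega^\dagger=\Omega$. For $\theta$-independent $\Psi$, the constraints are equivalent to $\Omega\Psi=0$. We assume that there is no anomaly, in the sense that for all $\ep$
\begin{equation}
\Omega^2=0\,.\label{nil}
\end{equation}
This combines the closure relation $[\hh_\mu,\hh_\nu]=\rmi C^\rho_{\mu\nu}\hh_\rho$ with the Jacobi identity for the structure functions.

Condition \eref{nil} is automatic for a single constraint. It also holds exactly whenever the constraints form a Lie algebra. Examples are the non-diagonal Bianchi IX model of \eref{action}, with its three momentum constraints, and the model of \cite{MRT}, with two Hamiltonian constraints.

All derivations below are carried out for finitely many variables and constraints. In the field theory, the indices include a point of space and sums include integrals. There \eref{nil} has been obtained formally for Einstein gravity with matter \cite{Barv93,BK,Barv13}, which includes \eref{HEF}, but a regularization that justifies it is not known \cite{TW}. Our statements about the field theory are thus formal, like those of \cite{KS,SW1,BK}, and conditional on \eref{nil}.

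\subsection{Transition between Jordan frame and Einstein frame}\label{Sec:Frames}
A change of basis of the constraints acts on $\Omega$ by a unitary transformation \cite{HT,FS}. For a real matrix $B^\mu_\nu(Q,q)$ with positive determinant, we set
\begin{equation}
(T_B\Phi)(\theta^\mu):=(\det B)^{-1/2}\,\Phi(\theta^\nu B^\mu_\nu)\,.\label{TB}
\end{equation}
The substitution multiplies $\theta^1\cdots\theta^m$ by $\det B$, so $T_B$ preserves \eref{pairing}. Therefore $T_B\Omega T_B^{-1}$ is again Hermitian and nilpotent. On $\theta$-independent functions it imposes the constraints
\begin{equation}
B^\mu_\nu(\det B)^{-1/2}\,\hh_\mu\,(\det B)^{1/2}\,.\label{rescaled}
\end{equation}
If $B$ multiplies the Hamiltonian constraints by $F$ and leaves the momentum constraints unchanged, \eref{rescaled} is an ordering of the JF constraints. For a single constraint it reads $F^{1/2}\hh F^{1/2}$, which is the transformation law of the conformal ordering \cite{Halliwell}; see \cite{MCS} for a recent analysis of the two frames in minisuperspace. We adopt this ordering in the JF. The BRST operators of the two frames are then unitarily equivalent, and the Schr\"odinger equation derived below is the same for both.

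\section{Semiclassical expansion}\label{Sec:Expansion}
We look for solutions $\Psi=\rme^{\rmi\ep S(Q)}\times(\mbox{power series in }\ep^{-1})$ with real $S$. This includes the exponential ansatz of \cite{KS,SW1}. Rather than expanding the equations for the wave function, we expand the operator $\Omega$.

\subsection{Order ${\cal O}(\ep^1)$}
The terms of order $\ep$ in $\rme^{-\rmi\ep S}\Omega\rme^{\rmi\ep S}$ vanish if $S$ solves the Hamilton-Jacobi equations
\begin{equation}
\frac12\csm_\mu^{AB}\partial_AS\,\partial_BS+L_\mu^A\partial_AS+W_\mu=0\,.\label{HJ}
\end{equation}
In terms of the vector fields $X_\mu:=(\csm_\mu^{AB}\partial_BS+L_\mu^A)\partial_A$, we then have exactly
\begin{eqnarray}
\rme^{-\rmi\ep S}\Omega\,\rme^{\rmi\ep S}=\Omega_S+\ep^{-1}\theta^\mu K_\mu\,,\label{conj}\\
\Omega_S:=\theta^\mu\left(\frac12\{X_\mu^A,p_A\}+\hh_\mu^\rms+\frac\rmi2C^\nu_{\mu\nu}\right)-\frac\rmi2C^\rho_{\mu\nu}\theta^\mu\theta^\nu\pi_\rho\,.
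\end{eqnarray}
We call the branch regular where the $X_\mu$ are linearly independent, and restrict ourselves to such a region. For one constraint, this excludes turning points. In the field theory, it means that every non-zero choice of lapse and shift changes the background metric $\tilde\gamma_{ab}$, which excludes for instance backgrounds with Killing vectors.

The leading order of \eref{nil} is $\Omega_S^2=0$. Applying this to $\theta$-independent functions and comparing the terms with a $Q$-derivative gives $[X_\mu,X_\nu]=-C^\rho_{\mu\nu}X_\rho$. By the Frobenius theorem, there are local coordinates $Q^A=(\tau^\mu,y^i)$ and an invertible matrix $N^\mu_\nu(Q)$ such that
\begin{equation}
\frac{\partial}{\partial\tau^\nu}=N^\mu_\nu X_\mu\,,\qquad J:=(\det N)^{-1}>0\,.\label{clocks}
\end{equation}
We use these coordinates from now on, with each $\tau^\mu$ ranging over an interval. The $y^i$ label the classical spacetimes described by $S$. The $\tau^\mu$ locate a parametrized slice in such a spacetime and form a many-fingered time in the sense of \cite{Kuchar}. The $N^\mu_\nu$ are the lapse and shift which advance $\tau^\nu$.

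\subsection{Order ${\cal O}(\ep^0)$}
Next we apply \eref{TB} with $B=N$. Conjugation by $T_N$ acts linearly on $\theta$ and on $\pi$. It changes $X_\mu$ by a real function and by a term $\theta\pi$ with real coefficients. Therefore
\begin{equation}
\fl\Omega_0:=T_N\Omega_ST_N^{-1}=\theta^\nu\left(p_\nu+h_\nu+\rmi b_\nu\right)+\frac\rmi2\bar C^\rho_{\mu\nu}\theta^\mu\theta^\nu\pi_\rho\,,\qquad h_\nu:=N^\mu_\nu\hh_\mu^\rms\,,
\end{equation}
with $p_\nu=-\rmi\partial/\partial\tau^\nu$ and real functions $b_\nu(Q)$ and $\bar C^\rho_{\mu\nu}(Q)=-\bar C^\rho_{\nu\mu}(Q)$. On $\theta$-independent functions, $\Omega_0^2=0$ gives
\begin{equation}
[p_\mu+h_\mu+\rmi b_\mu,\,p_\nu+h_\nu+\rmi b_\nu]+\rmi\bar C^\rho_{\mu\nu}(p_\rho+h_\rho+\rmi b_\rho)=0\,.
\end{equation}
The commutator contains no $p_\rho$, so $\bar C^\rho_{\mu\nu}=0$. Since $\Omega_0$ and $h_\nu$ are Hermitian, it follows that $b_\nu=0$. We arrive at
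\begin{equation}
\Omega_0=\theta^\mu D_\mu\,,\qquad D_\mu:=p_\mu+h_\mu\,,\qquad[D_\mu,D_\nu]=0\,.\label{Omega0}
\end{equation}
The equations $D_\mu\psi=0$ describe quantum matter on a classical background, and $J^{-1/2}$ plays the role of the Van Vleck prefactor. The full operator \eref{conj} has become
\begin{equation}
\Omega^{[1]}=\Omega_0+\ep^{-1}Z_1\,,\qquad Z_1:=T_N\theta^\mu K_\mu T_N^{-1}\,.\label{Omega1}
\end{equation}

\subsection{Order ${\cal O}(\ep^{-n})$}\label{Sec:AllOrders}
Let $\bal$ be the algebra of differential operators which contain neither $p_\mu$ nor $\pi_\mu$. Their coefficients may depend on $\tau$ and $\theta$. Writing $p_\mu=D_\mu-h_\mu$ and commuting all $D_\mu$ and $\pi_\mu$ to the right, we can express any differential operator $Z$ uniquely as a polynomial in $D_\mu$ and $\pi_\mu$ with left coefficients in $\bal$. We denote the constant term of this polynomial by $\proj Z$. Thus $\proj$ eliminates time derivatives by means of the uncorrected Schr\"odinger equation.

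Let $\delta$ be the graded commutator with $\Omega_0$. In \ref{App:Homotopy} we construct an algebraic operation $\sigma$, which lowers the ghost number by one, vanishes on $\bal$ and satisfies
\begin{equation}
Z=\proj Z+\delta\sigma Z+\sigma\delta Z\,.\label{homotopy}
\end{equation}

We now proceed by induction, starting from \eref{Omega1}. Suppose that unitary transformations have brought $\Omega$ to the form
\begin{equation}
\Omega^{[n]}=\Omega_0+\sum_{k=1}^{n-1}\ep^{-k}\theta^\mu H_\mu^{(k)}+\ep^{-n}Z_n+{\cal O}(\ep^{-n-1})\,,\label{induction}
\end{equation}
with Hermitian, $\theta$-independent $H_\mu^{(k)}\in\bal$. The operator $Z_n$ is Hermitian and has ghost number one. At order $\ep^{-n}$, nilpotency gives
\begin{equation}
\delta Z_n=-\sum_{k=1}^{n-1}\theta^\mu\theta^\nu H_\mu^{(k)}H_\nu^{(n-k)}\,.
\end{equation}
The right-hand side lies in $\bal$, so $\sigma\delta Z_n=0$. Writing $\proj Z_n=\theta^\mu z_\mu$, we obtain from \eref{homotopy}
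\begin{equation}
Z_n=\theta^\mu z_\mu+[\Omega_0,\sigma Z_n]\,.\label{Zsplit}
\end{equation}
The adjoint of the commutator is $-[\Omega_0,(\sigma Z_n)^\dagger]$. Averaging \eref{Zsplit} with its adjoint therefore yields
\begin{eqnarray}
Z_n=\theta^\mu H_\mu^{(n)}+[\Omega_0,\Lambda_n]\,,\label{Zherm}\\
H_\mu^{(n)}:=\frac12\left(z_\mu+z_\mu^\dagger\right),\qquad\Lambda_n:=\frac12\left[\sigma Z_n-(\sigma Z_n)^\dagger\right].\label{recursion}
\end{eqnarray}
Here $H_\mu^{(n)}\in\bal$ is Hermitian, and $\Lambda_n$ is anti-Hermitian with ghost number zero. The unitary transformation
\begin{equation}
\Omega^{[n+1]}:=\exp(\ep^{-n}\Lambda_n)\,\Omega^{[n]}\exp(-\ep^{-n}\Lambda_n)
\end{equation}
leaves the lower orders unchanged and replaces $Z_n$ by $Z_n-[\Omega_0,\Lambda_n]=\theta^\mu H_\mu^{(n)}$. This reproduces \eref{induction} with $n+1$ in place of $n$ and completes the induction.

Only finitely many factors of $\uni:=\cdots\exp(\ep^{-2}\Lambda_2)\exp(\ep^{-1}\Lambda_1)$ contribute at a given order. As an identity of formal power series, we have found
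\begin{equation}
\fl\Omega_\infty:=\uni\,\Omega^{[1]}\,\uni^{-1}=\theta^\mu(p_\mu+H_\mu)\,,\qquad H_\mu:=h_\mu+\sum_{n\geq1}\ep^{-n}H_\mu^{(n)}\,.\label{normal}
\end{equation}
Since $\uni$ preserves the ghost number, it acts on $\theta$-independent functions as an invertible series ${\cal R}=1+{\cal O}(\ep^{-1})$ of differential operators. Writing out $\Omega_\infty\psi=0$ and $\Omega_\infty^2=0$, we obtain our main result.

\medskip\noindent
{\it Let the constraints \eref{constraints} satisfy \eref{nil}, and let $S$ be a regular solution of \eref{HJ}. In the coordinates \eref{clocks}, the series
\begin{equation}
\Psi=\rme^{\rmi\ep S}J^{-1/2}\,{\cal R}^{-1}\psi\label{map}
\end{equation}
solves all constraints to all orders in $\ep^{-1}$ if and only if
\begin{equation}
\rmi\frac{\partial\psi}{\partial\tau^\mu}=H_\mu\psi\,.\label{Schroedinger}
\end{equation}
The $H_\mu$ are independent of the state, contain derivatives with respect to $y$ and $q$ only, and satisfy at every order
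\begin{equation}
H_\mu^\dagger=H_\mu\,,\qquad\frac{\partial H_\nu}{\partial\tau^\mu}-\frac{\partial H_\mu}{\partial\tau^\nu}+\rmi[H_\mu,H_\nu]=0\,.\label{flat}
\end{equation}
At each order, the coefficients of $H_\mu$ and ${\cal R}$ at a point are determined by finitely many derivatives of $S$ and of the coefficients of \eref{constraints} at that point.}
\medskip

The last statement holds because the recursion involves only products, adjoints and reorderings of differential operators. It expresses locality in configuration space, and hence in time. Locality in the spatial point $x$ is not implied. The second relation in \eref{flat} ensures that the evolution between two slices does not depend on the foliation which connects them. Note also that the $n$th step uses nilpotency only through order $\ep^{-n}$.

\subsection{Inner product}\label{Sec:Inner}
We now assume that the coefficients of $\hh_\mu^\rms$ and their derivatives grow at most polynomially in $q$. We consider solutions which, order by order, are smooth in $(\tau,y)$ with values in the Schwartz functions of $q$, and vanish for $y$ outside a compact set. By \eref{Schroedinger} and \eref{flat}, the positive inner product
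\begin{equation}
\langle\psi_1|\psi_2\rangle:=\int\rmd y\,\rmd q\;\bar\psi_1\psi_2\label{L2}
\end{equation}
is independent of $\tau$ at every order. This is the sense in which the evolution is unitary.

To express \eref{L2} in terms of $\Psi$, we choose for each $\mu$ a smooth function $\chi^\mu(\tau^\mu)$ which rises from $0$ to $1$ within a compact interval. We refer to the region where $\tau^\mu$ lies in this interval as the $\mu$th slab, and define
\begin{equation}
(\Psi_1,\Psi_2):=\rmi^m\left\langle\Psi_1,[\Omega,\chi^1]\cdots[\Omega,\chi^m]\Psi_2\right\rangle.\label{BRSTproduct}
\end{equation}
The $\mu$th factor vanishes outside the $\mu$th slab, so the integrand has compact support in $\tau$ and we may integrate by parts.

The operators $\rme^{\rmi\ep S}$ and $T_N$ commute with $\chi^\mu$. Moreover, $\uni\chi^\mu\uni^{-1}=\chi^\mu+\eta^\mu$, where $\eta^\mu=[\uni,\chi^\mu]\uni^{-1}$ also vanishes outside the $\mu$th slab. Hence
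\begin{equation}
(\Psi_1,\Psi_2)=\rmi^m\left\langle\psi_1,[\Omega_\infty,\chi^1+\eta^1]\cdots[\Omega_\infty,\chi^m+\eta^m]\psi_2\right\rangle.
\end{equation}
Each commutator anticommutes with $\Omega_\infty$, and $\Omega_\infty\psi_2=0$. After expanding the product, any term which contains a factor $[\Omega_\infty,\eta^\mu]$ is therefore equal to $\pm\Omega_\infty\Xi$, where $\Xi$ is obtained by replacing that factor by $\eta^\mu$. The function $\Xi$ is supported in the intersection of all slabs, so $\langle\psi_1,\Omega_\infty\Xi\rangle=\langle\Omega_\infty\psi_1,\Xi\rangle=0$.

In the remaining term, $\rmi[\Omega_\infty,\chi^\mu]=\theta^\mu\,\rmd\chi^\mu/\rmd\tau^\mu$ (no sum), and each $\tau$-integral gives one. Thus $(\Psi_1,\Psi_2)=\langle\psi_1|\psi_2\rangle$. Finally, $[\Omega,\chi^\mu]=\theta^\nu[\hh_\nu,\chi^\mu]$ allows us to remove the ghosts from \eref{BRSTproduct}. To all orders,
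\begin{equation}
\fl\langle\psi_1|\psi_2\rangle=\rmi^m\int\rmd Q\,\rmd q\;\bar\Psi_1\,\epsilon^{\nu_1\ldots\nu_m}\,[\hh_{\nu_1},\chi^1]\cdots[\hh_{\nu_m},\chi^m]\,\Psi_2\,,\label{FP}
\end{equation}
where $\epsilon$ is the permutation symbol. The right-hand side contains an ordered Faddeev-Popov determinant, of the type found at one loop in \cite{BKr,BarvRep} and formally in \cite{BM,Barv13}. For $m=1$ it is the Klein-Gordon product. Equation \eref{FP} shows that it is positive on the WKB branch, as a formal series. Since it does not involve $\uni$, the norm \eref{L2} is fixed by the constraints and does not depend on choices made in the recursion.

\subsection{Explicit form of the first correction}
Let $g_\nu^{AB}:=N^\mu_\nu\csm_\mu^{AB}$, and let $\Pi_A:=(-h_\mu,\,p_i)$ be the momenta $p_A$ evaluated with the uncorrected Schr\"odinger equation. The first step of the recursion, performed in \ref{App:Corrections}, gives
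\begin{equation}
z_\nu=\frac12\Pi_Ag_\nu^{AB}\Pi_B+\frac\rmi2g_\nu^{\mu B}(\partial_Bh_\mu)+\rmi c_\nu^B\Pi_B+u_\nu\,,\label{z1}
\end{equation}
with the real functions of the heavy variables
\begin{equation}
\fl c_\nu^B=\frac{1}{2J}\csm_\mu^{AB}\partial_A(JN^\mu_\nu)-\frac12\partial_\mu g_\nu^{\mu B}\,,\qquad u_\nu=N^\mu_\nu J^{1/2}\left(K_\mu J^{-1/2}\right).\label{cu}
\end{equation}
Its Hermitian part is the first quantum gravitational correction,
\begin{equation}
\fl H_\nu^{(1)}=\frac12g_\nu^{\mu\rho}h_\mu h_\rho-\frac12\left\{g_\nu^{\mu i}h_\mu,\,p_i\right\}+\frac12p_i\,g_\nu^{ij}p_j+\qp_\nu\,,\qquad\qp_\nu:=u_\nu-\frac12\partial_ic_\nu^i\,.\label{H1}
\end{equation}
The first term is the gravitational self-interaction of the scalar energy and momentum. The second lets matter change $y$, that is, move the geometry from one classical spacetime to another. The third describes the spreading of the gravitational wave packet, and $\qp_\nu$ does not act on the matter fields.

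For the field theory, we choose a foliation $\tau^\nu(t)$, with lapse and shift $(\tilde N,N^a)$ given by $N^\mu_\nu\,\rmd\tau^\nu/\rmd t$. Then \eref{Schroedinger} formally reads
\begin{eqnarray}
\fl\rmi\frac{\partial\psi}{\partial t}=\int\rmd^dx\left[\tilde N\hat{\tilde\ham}_\rms+N^a\hh_a^\rms+\frac1\ep\,\Pi^{ab\,\dagger}\,\frac{\tilde N\tilde G_{abcd}}{U_0\sqrt{\tilde\gamma}}\,\Pi^{cd}\right]\psi+\frac{\qp}{\ep}\psi+{\cal O}(\ep^{-2})\,,\label{field}\\
\fl\Pi^{ab}(x):=\frac{\delta y^i}{\delta\tilde\gamma_{ab}(x)}\,p_i-\frac{\delta\tau^\mu}{\delta\tilde\gamma_{ab}(x)}\,h_\mu\,,
\end{eqnarray}
where $\qp=\qp_\nu\,\rmd\tau^\nu/\rmd t$ and the potential in $\hat{\tilde\ham}_\rms$ is $\tilde V-\tilde V_0$.

To compare with earlier results, consider one constraint with $L^A=0$ and potential $W\neq0$. Suppose that the coordinates can be chosen such that $N=1$ and $g^{\tau i}=0$. Then \eref{HJ} gives $g^{\tau\tau}=-1/(2W)$, and \eref{H1} takes the form found in \cite{Ch22}. The terms of \eref{z1} which contain $h$ become
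\begin{equation}
-\frac14\left[\frac{h^2}{W}+\rmi\frac{\partial}{\partial\tau}\left(\frac hW\right)\right],
\end{equation}
which is the correction in \eref{SW}. Thus \eref{SW} corresponds to a part of $z_\nu$. Equations \eref{Zsplit} and \eref{Zherm} show that the anti-Hermitian part of $z_\nu$ is removed by a local redefinition of the wave function. A single redefinition does this for all $\nu$, at this and at every higher order.

\section{Accuracy of the expansion in homogeneous cosmologies}\label{Sec:Accuracy}

\subsection{Comparison with exact solutions}
So far we have worked with formal series. To compare them with exact solutions, we consider diagonal Bianchi models of class A in $d=3$, with EF scale factor $\rme^\alpha$ and anisotropies $\beta=(\beta_+,\beta_-)$. We set the coordinate volume and $12U_0$ equal to one and multiply the constraint by $\rme^{3\alpha}$. The configuration space metric is then flat, and the Wheeler-DeWitt operator is
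\begin{eqnarray}
\hh=\frac{1}{2\ep}\left(\partial_\alpha^2-\partial_\beta^2\right)+\ep W-\frac12\partial_q^2+v\,,\label{Bianchi}\\
W=-U_0\rme^{4\alpha}\bar R(\beta)+\rme^{6\alpha}\tilde V_0\,,\qquad v=\rme^{6\alpha}\left[\tilde V(q)-\tilde V_0\right].\label{Wv}
\end{eqnarray}
Here $\bar R$ is the spatial curvature at $\alpha=0$.

We treat \eref{Bianchi} on an interval $\alpha_0\leq\alpha\leq\alpha_1$, for any finite number of real variables $\beta$ and $q$, and for any smooth real $W(\alpha,\beta)$ and $v(\alpha,\beta,q)$ with two properties. First, for all multi-indices $a$ and $b$, locally uniformly in $Q=(\alpha,\beta)$,
\begin{equation}
|\partial_Q^a\partial_q^bv|\leq c_{ab}\,(1+|q|)^{\max(2-|b|,\,0)}\,.\label{growth}
\end{equation}
Second, there is a constant $c\geq0$ such that for all $\ep\geq1$
\begin{equation}
W_\ep:=W+\ep^{-1}v\geq0\,,\qquad\partial_\alpha W_\ep\leq c\,W_\ep\,.\label{positivity}
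\end{equation}
Since $\bar R\leq0$ for all Bianchi types except IX \cite{Wald}, \eref{Wv} satisfies \eref{positivity} for these types with $c=6$, provided $\tilde V\geq0$ and $\tilde V_0\geq0$. The quadratic growth permitted by \eref{growth} also leaves room for finitely many oscillator modes.

Let $S$ solve \eref{HJ} with $\partial_\alpha S<0$ on a tube of classical trajectories which do not cross between $\alpha_0$ and $\alpha_1$. We take $\tau=\alpha$ and let $y$ be the initial value of $\beta$, so that $J=-\partial_\alpha S$. We choose a $\ep$-independent initial state $\psi_{\mathrm{in}}(y,q)\neq0$, of Schwartz class and compactly supported in $y$. As shown in \ref{App:Estimates}, \eref{Schroedinger} can then be solved order by order within the class of functions used in \Sref{Sec:Inner}. We expand ${\cal R}^{-1}\psi=\sum_k\ep^{-k}\Phi_k$ and truncate \eref{map},
\begin{equation}
\Psi_{[n]}:=\rme^{\rmi\ep S}\left|\det\frac{\partial y}{\partial\beta}\right|^{1/2}J^{-1/2}\sum_{k=0}^n\ep^{-k}\Phi_k\,.\label{truncation}
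\end{equation}
The determinant converts the density back to the coordinates $(\alpha,\beta)$. Outside the tube we set $\Psi_{[n]}=0$.

By \eref{Omega1} and the main result, $(D+\ep^{-1}K'){\cal R}^{-1}\psi=0$ with $K'=J^{-1/2}KJ^{-1/2}$. This means $D\Phi_0=0$ and $D\Phi_k=-K'\Phi_{k-1}$, so the truncation leaves only the remainder $\ep^{-n-1}K'\Phi_n$. With $\|\cdot\|$ the $L^2$ norm at fixed $\alpha$, we have
\begin{equation}
\|\hh\Psi_{[n]}\|=\ep^{-n-1}\|J^{1/2}K'\Phi_n\|\,.\label{residual}
\end{equation}
We measure errors in the energy norm
\begin{equation}
\fl\|f\|_E^2:=\int\rmd\beta\,\rmd q\left[\ep^{-2}\left(|\partial_\alpha f|^2+|\partial_\beta f|^2\right)+\ep^{-1}|\partial_qf|^2+2W_\ep|f|^2\right].\label{energy}
\end{equation}
Inserting \eref{residual} into the energy inequality \eref{Gronwall} gives our second result.

\medskip\noindent
{\it Assume \eref{growth} and \eref{positivity}. Let $\Psi$ be the exact solution of $\hh\Psi=0$ with the same Cauchy data at $\alpha_0$ as $\Psi_{[n]}$. For all $n\geq0$, $\ep\geq1$ and $\alpha_0\leq\alpha\leq\alpha_1$,
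\begin{equation}
\|\Psi-\Psi_{[n]}\|_E\leq\frac{2\,\rme^{c(\alpha-\alpha_0)/2}}{\ep^{\,n+1}}\int_{\alpha_0}^\alpha\rmd\tau\,\|J^{1/2}K'\Phi_n\|\,,\label{bound}
\end{equation}
where the integral is finite and independent of $\ep$.}
\medskip

For $\ep\to\infty$, we have $\|\Psi_{[n]}\|_E\geq\ep^{-1}\|\partial_\alpha\Psi_{[n]}\|\to\|J^{1/2}\Phi_0\|>0$. The relative error is therefore also of order $\ep^{-n-1}$. In addition, the Klein-Gordon norm of $\Psi$ is fixed by its Cauchy data. By \eref{FP}, it equals $\langle\psi_{\mathrm{in}}|\psi_{\mathrm{in}}\rangle+{\cal O}(\ep^{-n-1})$. Neither a spectral gap nor adiabatic evolution of the matter state is required.

\subsection{Bianchi I universe and Higgs inflation}
For Bianchi I, $W=\rme^{6\alpha}\tilde V_0$. With a constant vector $k$, we take
\begin{equation}
\fl S=k\cdot\beta-\int_{\alpha_0}^\alpha\omega\,\rmd\alpha'\,,\qquad\omega:=\sqrt{k^2+2W}>0\,,\qquad y=\beta-k\int_{\alpha_0}^\alpha\frac{\rmd\alpha'}{\omega}\,.
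\end{equation}
Then $J=\omega$ and $h=\hh^\rms/\omega$, with $\hh^\rms=p_{\tilde\p}^2/2+v$. Furthermore $g^{\tau\tau}=-1/\omega$, $g^{\tau i}=k^i/\omega^2$ and $g^{ij}=\delta^{ij}/\omega-k^ik^j/\omega^3$. Equation \eref{H1} becomes
\begin{equation}
\fl H^{(1)}=\frac{p_y^2}{2\omega}-\frac{(\hh^\rms+k\cdot p_y)^2}{2\omega^3}+\qp\,,\qquad\qp=\frac12\omega^{-1/2}\frac{\rmd^2\omega^{-1/2}}{\rmd\alpha^2}\,.\label{H1Bianchi}
\end{equation}
As a check, the first two terms agree with the order $\ep^{-1}$ of the classical solution of the constraint, $-p_\alpha=[(\ep k+p_y)^2+2\ep^2W+2\ep\ham^\rms]^{1/2}$.

In the same time variable, the Hermitian term of \eref{SW} is $-(\hh^\rms)^2/(4W\omega)$. It agrees with the matter term of \eref{H1Bianchi} for $k=0$. However, it diverges on a Kasner background, $W=0$, which is the Bianchi I background in the weighting of \cite{SW1}. There \eref{H1Bianchi} is finite and the bound \eref{bound} applies.

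In the isotropic model, where $\beta$ is absent and $\omega^2=2W$, the next order follows from \eref{H2general},
\begin{equation}
H^{(2)}=\frac{(\hh^\rms)^3}{2\omega^5}-\frac{\qp\,\hh^\rms}{\omega^2}+\frac{3\rme^{6\alpha}}{8\omega^4}\left\{p_{\tilde\p},\frac{\rmd\tilde V}{\rmd\tilde\p}\right\}.\label{H2}
\end{equation}
The last term is missed by expanding the classical square root. It arises because the matter Hamiltonians at different times do not commute.

Finally, Higgs inflation corresponds to $U=(M_{\mathrm P}^2+\xi\p^2)/2$ with $\xi>0$, $G=1$ and $V=\lambda_{\mathrm H}(\p^2-\nu^2)^2/4$ with $\lambda_{\mathrm H}>0$. With $x=\sqrt\xi\,\p/M_{\mathrm P}$, \eref{EF} gives
\begin{equation}
\fl\tilde V=\frac{\lambda_{\mathrm H}M_{\mathrm P}^4}{4\xi^2}\left(\frac{x^2-\xi\nu^2/M_{\mathrm P}^2}{1+x^2}\right)^2,\qquad\frac{\rmd}{\rmd\tilde\p}=\frac{\sqrt\xi}{M_{\mathrm P}}\frac{1+x^2}{\sqrt{1+(1+6\xi)x^2}}\frac{\rmd}{\rmd x}\,.
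\end{equation}
For large $|x|$, the $j$th $x$-derivative of $\tilde V$ is ${\cal O}(|x|^{-j})$, and that of the coefficient of $\rmd/\rmd x$ is ${\cal O}(|x|^{1-j})$. Hence $\tilde\p$ ranges over the real line and all $\tilde\p$-derivatives of $\tilde V\geq0$ are bounded. The estimate \eref{bound} therefore holds for Higgs inflation, for every $\xi>0$, in the diagonal class A models other than type IX.

The factor $s\approx1/(6\xi)$, which was found in \cite{SW1} to suppress the kinetic term in \eref{Hs} at large $x$ and $\xi$, is absorbed in $p_{\tilde\p}$ by \eref{HsEF}. With the ordering of \Sref{Sec:Frames}, the corrections depend on $\xi$ only through the function $\tilde V(\tilde\p)$, to all orders.

\section{Conclusions}\label{Sec:Conclusions}
We have reduced the quantum constraints of a general scalar-tensor theory, on a regular WKB branch, to the many-fingered Schr\"odinger equation \eref{Schroedinger}. The reduction holds to all orders, retains the tangential and backreaction terms, and is local in time. The Hermiticity of the BRST operator becomes the Hermiticity of the corrected Hamiltonians, and its nilpotency becomes their integrability condition. Consequently, in the absence of anomalies, there is no violation of unitarity at any finite order of the expansion. The conserved norm is given in closed form by \eref{FP}. For the homogeneous models of \Sref{Sec:Accuracy}, the series is asymptotic to exact solutions, with the error bound \eref{bound}.

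These results have definite limits. In the field theory, we have assumed \eref{nil} and have not constructed a regularization. The error bound concerns a single constraint, finitely many variables and a finite interval without caustics. We claim neither convergence of the series nor essential self-adjointness of its truncations. Effects beyond all orders, such as transitions between expanding and contracting branches, are not described.

A natural next step is to apply the recursion \eref{recursion} to the inflationary perturbations studied in \cite{SW2}. There the inflaton is a second heavy variable, and the terms of \eref{H1} which contain $p_i$ appear at the same order as the longitudinal correction.

\appendix

\section{Elimination of time derivatives}\label{App:Homotopy}
We prove \eref{homotopy} by adapting the standard Koszul homotopy \cite{HT} to the operators $D_\mu$. By \eref{Omega0}, the $D_\mu$ commute with each other. They also commute with the $\pi_\mu$, which anticommute among themselves. A product of $D_\mu$ equals the corresponding product of $p_\mu$ up to terms with fewer $\tau$-derivatives. By induction on the number of $\tau$-derivatives, every differential operator is therefore a unique finite sum of terms $bM$, with $b\in\bal$ and $M$ an ordered monomial in $D_\mu$ and $\pi_\mu$.

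The graded commutator $\delta$ is an odd derivation with
\begin{equation}
\delta b=\theta^\mu[D_\mu,b]\in\bal\,,\qquad\delta D_\mu=0\,,\qquad\delta\pi_\mu=D_\mu\,.
\end{equation}
The first relation holds because $[D_\mu,b]=-\rmi\,\partial b/\partial\tau^\mu+[h_\mu,b]$. On monomials, $\delta$ acts as $D_\mu\,\partial/\partial\pi_\mu$. The odd derivation $\kappa:=\pi_\mu\,\partial/\partial D_\mu$ satisfies
\begin{equation}
(\delta\kappa+\kappa\delta)M=\ell M\,,
\end{equation}
where $\ell$ is the total degree of $M$. Indeed, the left-hand side is an even derivation which fixes each generator. Both $\delta$ and $\kappa$ preserve $\ell$. For $b$ of Grassmann parity $|b|$, we define
\begin{equation}
\sigma(bM):=\frac{(-1)^{|b|}}{\ell}\,b\,\kappa M\quad(\ell>0)\,,\qquad\sigma b:=0\,.
\end{equation}
For $\ell>0$, this gives
\begin{eqnarray}
\ell\,\delta\sigma(bM)=(-1)^{|b|}(\delta b)\,\kappa M+b\,\delta\kappa M\,,\\
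\ell\,\sigma\delta(bM)=-(-1)^{|b|}(\delta b)\,\kappa M+b\,\kappa\delta M\,,
\end{eqnarray}
and hence $(\delta\sigma+\sigma\delta)(bM)=bM$. For $\ell=0$, both terms vanish because $\delta b\in\bal$. Thus $\delta\sigma+\sigma\delta=1-\proj$.

\section{First and second order corrections}\label{App:Corrections}

\subsection{First order}
Up to terms with a $\pi_\mu$ on the right, which are annihilated by $\proj$, \eref{rescaled} and \eref{Omega1} give $Z_1=\theta^\nu K'_\nu$ with
\begin{equation}
\fl K'_\nu=N^\mu_\nu J^{1/2}K_\mu J^{-1/2}=\frac12p_Ag_\nu^{AB}p_B+\frac{\rmi}{2J}\csm_\mu^{AB}\partial_A(JN^\mu_\nu)\,p_B+u_\nu\,.
\end{equation}
We insert $p_A=\Pi_A+\delta_A^\mu D_\mu$. Since the $D_\mu$ commute, $[D_\mu,\Pi_B]=[D_\mu,p_B]=\rmi\,\partial_Bh_\mu$. Therefore $\proj p_B=\Pi_B$ and
\begin{eqnarray}
\proj\left(p_Ag_\nu^{AB}p_B\right)&=\Pi_Ag_\nu^{AB}\Pi_B+[D_\mu,g_\nu^{\mu B}\Pi_B]\nonumber\\
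&=\Pi_Ag_\nu^{AB}\Pi_B-\rmi(\partial_\mu g_\nu^{\mu B})\Pi_B+\rmi g_\nu^{\mu B}(\partial_Bh_\mu)\,.
\end{eqnarray}
This proves \eref{z1}. Functions of $Q$ commute with the Hermitian operators $h_\mu$ and $\partial_Bh_\mu$. Hence $\rmi g_\nu^{\mu B}(\partial_Bh_\mu)$ and $\rmi c_\nu^\mu h_\mu$ are anti-Hermitian. The Hermitian part of $\rmi c_\nu^ip_i$ is $-\partial_ic_\nu^i/2$, and \eref{H1} follows.

\subsection{Second order}
For one constraint, a unitary $\uni$ acts as ${\cal R}$ on $\theta$-independent functions and as $({\cal R}^\dagger)^{-1}$ on the coefficient of $\theta$. The normal form \eref{normal} is then equivalent to
\begin{equation}
D+\ep^{-1}K'={\cal R}^\dagger\left(D+\ep^{-1}H^{(1)}+\ep^{-2}H^{(2)}+\ldots\right){\cal R}\,.\label{congruence}
\end{equation}
With a single heavy variable, $K'=\frac12(D-h)g(D-h)+\qp$, where $g=g^{\tau\tau}$. We write ${\cal R}=1+\ep^{-1}{\cal R}_1+\ep^{-2}{\cal R}_2+\ldots$ and $a:=gh$. The first order of \eref{congruence} is solved by
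\begin{equation}
H^{(1)}=\frac12gh^2+\qp\,,\qquad{\cal R}_1=\frac14gD-\frac12a\,.
\end{equation}
The second order requires $H^{(2)}+Y+D{\cal R}_2+{\cal R}_2^\dagger D=0$, with the Hermitian operator
\begin{equation}
Y:={\cal R}_1^\dagger D{\cal R}_1+{\cal R}_1^\dagger H^{(1)}+H^{(1)}{\cal R}_1\,.
\end{equation}
If $Y=\proj Y+Y'D$, we can take ${\cal R}_2=-Y'^\dagger/2$, and then $-H^{(2)}$ is the Hermitian part of
\begin{equation}
\proj Y=\frac14a[D,a]-\frac18[D,g[D,a]]+\frac14[D,gH^{(1)}]-aH^{(1)}\,.
\end{equation}
The third term is anti-Hermitian. The second is cancelled by adding the anti-Hermitian operator $g[D,a]/8$ to ${\cal R}_2$, which is a unitary redefinition of $\psi$. Since $[D,a]=-\rmi\,\partial_\tau a$, the Hermitian part of the first term is $-\rmi g^2[h,\partial_\tau h]/8$. We obtain
\begin{equation}
H^{(2)}=\frac12g^2h^3+g\qp h+\frac\rmi8g^2[h,\partial_\tau h]\,.\label{H2general}
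\end{equation}
Setting $g=-1/\omega$ and $h=\hh^\rms/\omega$, and using $[\hh^\rms,\partial_\alpha\hh^\rms]=-3\rmi\,\rme^{6\alpha}\{p_{\tilde\p},\rmd\tilde V/\rmd\tilde\p\}$, gives \eref{H2}.

\section{Regularity and energy estimate}\label{App:Estimates}

\subsection{Regularity of the expansion coefficients}
We call a function admissible if it is smooth in $(\tau,y)$ with values in the Schwartz functions of $q$, and vanishes for $y$ outside the $y$-support of $\psi_{\mathrm{in}}$. By \eref{growth} and the locality of the recursion, $K'$ and all orders of $H$ and ${\cal R}^{-1}$ have coefficients which grow at most polynomially in $q$, together with their derivatives. These operators therefore preserve admissibility. For $\psi=\sum_k\ep^{-k}\psi_k$, \eref{Schroedinger} reads
\begin{equation}
(\rmi\partial_\tau-h)\psi_k=\sum_{l=1}^kH^{(l)}\psi_{k-l}\,,\qquad\psi_k|_{\alpha_0}=\delta_{k0}\,\psi_{\mathrm{in}}\,,\label{hierarchy}
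\end{equation}
where $h=J^{-1}(-\partial_q^2/2+v)$ contains $y$ only as a parameter.

For fixed $y$, the factor $J^{-1}$ can be absorbed in the time variable. We use the known fact that a Schr\"odinger equation with a smooth real potential, whose $q$-derivatives of order two and higher are bounded, has a unitary propagator which preserves the Schwartz space \cite{Fujiwara}. By \eref{growth}, $[h,q^a\partial_q^b]$ is a sum of monomials in $q$ and $\partial_q$ of degree at most $|a|+|b|$, with coefficients bounded uniformly on compact sets of $(\tau,y)$. Gronwall's inequality then bounds the norms $\|q^a\partial_q^b\psi_k\|$ in terms of those of the data and the source, uniformly in $y$.

Difference quotients in $y$ obey the same equation with an additional source, which involves difference quotients of $h$. By \eref{growth}, these converge as operators on the Schwartz space, so the same bounds give the $y$-derivatives of all orders successively. The $\tau$-derivatives follow from the equation itself. By Duhamel's formula and induction on $k$, all $\psi_k$ in \eref{hierarchy} are admissible, and so are the $\Phi_k$ and $K'\Phi_k$.

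\subsection{Energy inequality}
For fixed $\ep$, \eref{Bianchi} is a wave operator with constant coefficients plus a smooth potential. Smooth Cauchy data therefore determine a unique smooth solution. Let $f$ be a smooth function with vanishing Cauchy data, and let $\rho$ be the integrand of \eref{energy}. Direct differentiation gives
\begin{eqnarray}
\partial_\alpha\rho&=2\,\mathrm{Re}\left[\ep^{-2}\partial_\beta\cdot(\partial_\alpha\bar f\,\partial_\beta f)+\ep^{-1}\partial_q\cdot(\partial_\alpha\bar f\,\partial_qf)\right]\nonumber\\
&\quad+\frac4\ep\,\mathrm{Re}\left(\partial_\alpha\bar f\,\hh f\right)+2(\partial_\alpha W_\ep)|f|^2\,.
\end{eqnarray}
Let $E(\alpha)$ be the integral of $\rho$ over a section of a backward characteristic cone. Because $W_\ep\geq0$, the contribution of the lateral boundary to $\rmd E/\rmd\alpha$ is non-positive. Using \eref{positivity} and the Cauchy-Schwarz inequality, we find
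\begin{equation}
\frac{\rmd E}{\rmd\alpha}\leq cE+4E^{1/2}\|\hh f\|\,,\qquad E(\alpha_0)=0\,.
\end{equation}
We integrate this inequality and let the cones exhaust the region $\alpha_0\leq\alpha\leq\alpha_1$. By monotone convergence,
\begin{equation}
\|f\|_E\leq2\,\rme^{c(\alpha-\alpha_0)/2}\int_{\alpha_0}^\alpha\rmd\alpha'\,\|\hh f\|\,.\label{Gronwall}
\end{equation}
For $f=\Psi-\Psi_{[n]}$ we have $\hh f=-\hh\Psi_{[n]}$, and \eref{residual} yields \eref{bound}.

\section*{References}
\begin{thebibliography}{99}
\bibitem{KieferBook} Kiefer C 2012 {\it Quantum Gravity} 3rd edn (Oxford: Oxford University Press)
\bibitem{BKK} Brizuela D, Kiefer C and Kr\"amer M 2016 {\it Phys. Rev. D} {\bf 93} 104035
\bibitem{BS} Bezrukov F and Shaposhnikov M 2008 {\it Phys. Lett. B} {\bf 659} 703
\bibitem{DeWitt} DeWitt B S 1967 {\it Phys. Rev.} {\bf 160} 1113
\bibitem{LR} Lapchinsky V G and Rubakov V A 1979 {\it Acta Phys. Pol. B} {\bf 10} 1041
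\bibitem{Banks} Banks T 1985 {\it Nucl. Phys. B} {\bf 249} 332
\bibitem{KS} Kiefer C and Singh T P 1991 {\it Phys. Rev. D} {\bf 44} 1067
\bibitem{SW1} Steinwachs C F and van der Wild M L 2018 {\it Class. Quantum Grav.} {\bf 35} 135010 (arXiv:1712.08543)
\bibitem{SW2} Steinwachs C F and van der Wild M L 2019 {\it Class. Quantum Grav.} {\bf 36} 245015 (arXiv:1904.12861)
\bibitem{GK} Giulini D and Kiefer C 1995 {\it Class. Quantum Grav.} {\bf 12} 403 (arXiv:gr-qc/9409014)
\bibitem{BK} Barvinsky A O and Kiefer C 1998 {\it Nucl. Phys. B} {\bf 526} 509 (arXiv:gr-qc/9711037)
\bibitem{KW} Kiefer C and Wichmann D 2018 {\it Gen. Relativ. Gravit.} {\bf 50} 66 (arXiv:1802.01422)
\bibitem{BFV} Bertoni C, Finelli F and Venturi G 1996 {\it Class. Quantum Grav.} {\bf 13} 2375
\bibitem{DMMN} Di Gioia F, Maniccia G, Montani G and Niedda J 2021 {\it Phys. Rev. D} {\bf 103} 103511 (arXiv:1912.09945)
\bibitem{Ch19} Chataignier L 2019 {\it Z. Naturforsch. A} {\bf 74} 1069
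\bibitem{CK} Chataignier L and Kr\"amer M 2021 {\it Phys. Rev. D} {\bf 103} 066005 (arXiv:2011.06426)
\bibitem{Ch22} Chataignier L 2022 Beyond semiclassical time, arXiv:2205.09147
\bibitem{BKr} Barvinsky A O and Krykhtin V 1993 {\it Class. Quantum Grav.} {\bf 10} 1957
\bibitem{BarvRep} Barvinsky A O 1993 {\it Phys. Rep.} {\bf 230} 237
\bibitem{BM} Batalin I and Marnelius R 1995 {\it Nucl. Phys. B} {\bf 442} 669
\bibitem{Barv13} Barvinsky A O 2013 BRST technique for the cosmological density matrix, arXiv:1308.3270
\bibitem{Witten} Witten E 2022 A note on the canonical formalism for gravity, arXiv:2212.08270
\bibitem{HM} Held J and Maxfield H 2025 Gravitational Hilbert spaces: invariant and co-invariant states, inner products, gauge-fixing and BRST, arXiv:2509.05412
\bibitem{HJ} Hagedorn G A and Joye A 2001 {\it Commun. Math. Phys.} {\bf 223} 583 (arXiv:math-ph/0005006)
\bibitem{Coutant} Coutant A 2015 Semiclassical momentum representation in quantum cosmology, arXiv:1504.08156
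\bibitem{FW} Foldy L L and Wouthuysen S A 1950 {\it Phys. Rev.} {\bf 78} 29
\bibitem{BF} Batalin I A and Fradkin E S 1986 {\it Riv. Nuovo Cimento} {\bf 9} (10) 1
\bibitem{HT} Henneaux M and Teitelboim C 1992 {\it Quantization of Gauge Systems} (Princeton: Princeton University Press)
\bibitem{DT} Dittrich B and Tambornino J 2007 {\it Class. Quantum Grav.} {\bf 24} 757 (arXiv:gr-qc/0610060)
\bibitem{Barv93} Barvinsky A O 1993 {\it Class. Quantum Grav.} {\bf 10} 1985
\bibitem{MRT} Montesinos M, Rovelli C and Thiemann T 1999 {\it Phys. Rev. D} {\bf 60} 044009
\bibitem{TW} Tsamis N C and Woodard R P 1987 {\it Phys. Rev. D} {\bf 36} 3641
\bibitem{FS} Ferraro R and Sforza D M 1997 {\it Phys. Rev. D} {\bf 55} 4785 (arXiv:hep-th/9603192)
\bibitem{Halliwell} Halliwell J J 1988 {\it Phys. Rev. D} {\bf 38} 2468
\bibitem{MCS} Mondal V, Chakraborty S and SenGupta S 2026 Equivalence of the wave function of the universe in the Einstein and Jordan frames, arXiv:2609.23785
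\bibitem{Kuchar} Kucha\v{r} K 1972 {\it J. Math. Phys.} {\bf 13} 768
\bibitem{Wald} Wald R M 1983 {\it Phys. Rev. D} {\bf 28} 2118
\bibitem{Fujiwara} Fujiwara D 1979 {\it J. Analyse Math.} {\bf 35} 41; 1980 {\it Duke Math. J.} {\bf 47} 559
\end{thebibliography}

\end{document}
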